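\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rt}{\varrho}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The branching-ruin number via martingales]{A martingale proof that the branching-ruin number is critical for two random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{branching-ruin number} measures the size of a tree on the polynomial scale. Collevecchio, Huynh and Kious (2019) showed that it separates recurrence from transience for two processes: the random walk on heavy-tailed random conductances and the $M$-digging random walk. Their proofs rest on quasi-independent percolation and on Rubin's construction.

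We give a short, self-contained proof of both results, including the biased and inhomogeneous cases, which uses neither tool. To each ray we attach an explicit martingale of the walk. A pathwise inequality bounds the product of two of these martingales by a multiple of a third martingale, and transience follows from the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

For many random processes on a tree, the critical point depends on the tree through a single number. By a theorem of R.~Lyons \cite{L90}, the branching number plays this role for percolation and for biased random walk. On trees of polynomial growth a finer quantity is needed. Collevecchio, Kious and Sidoravicius \cite{CKS} introduced the \emph{branching-ruin number} $br_r(\T)$, see \eqref{defbr}, and proved that it is the critical parameter of the once-reinforced random walk. Collevecchio, Huynh and Kious \cite{CHK} then found two more models that it governs.

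The purpose of this paper is to give a simpler proof of the theorems of \cite{CHK}. We state them in the next two subsections, and compare the proofs in the third.

\subsection{Random walk on heavy-tailed random conductances}

Let $\T$ be an infinite, locally finite, rooted tree. Give its edges i.i.d.\ conductances $C_e\in(0,\infty)$ with
\begin{equation}\label{tail}
\bP\left(C_e\le 1/t\right)=L(t)\,t^{-m},\qquad t>0,
\end{equation}
where $L$ is slowly varying at infinity and $m\ge0$ (we set $1/0=\infty$). The walk chooses among the edges at its current position in proportion to their conductances.

\begin{theorem}[{\cite[Theorem 1]{CHK}}]\label{thRC}
If $br_r(\T)<\max(1,1/m)$, the walk is recurrent in almost every environment. If $br_r(\T)>\max(1,1/m)$, it is transient in almost every environment.
\end{theorem}

An analogue for trees of intermediate growth is due to Amir and Yang \cite{AY}.

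\subsection{The $M$-digging random walk}

The second model is an excited random walk in the sense of \cite{BW,Z05}. It was introduced by Volkov \cite{Volk} and analysed on regular trees by Basdevant and Singh \cite{BS}. Every vertex other than the root starts with $M\ge0$ cookies. A walker who finds a cookie consumes it and is sent one step towards the root. A walker who finds none moves to a uniformly chosen neighbor.

\begin{theorem}[{\cite[Theorem 2]{CHK}}]\label{thdig}
The $M$-digging random walk is recurrent if $br_r(\T)<M+1$ and transient if $br_r(\T)>M+1$.
\end{theorem}

The biased and the inhomogeneous versions are Theorems \ref{thbias} and \ref{thinhom} below.

\subsection{Earlier proofs and the present one}

For the digging walk, the proof in \cite{CHK} follows the scheme of \cite{CKS}. Rubin's construction couples the walk with auxiliary walks on all the paths from the root. These define a correlated percolation, which is shown to be quasi-independent. A theorem of Lyons (see \cite{L89,LP}) reduces its survival to the transience of an auxiliary network, in which a flow of finite energy is then built. Later work on self-interacting walks on general trees also goes through such a percolation \cite{H,LN,MN,N}. For Theorem \ref{thRC}, the proof in \cite{CHK} uses the criterion of \cite{CKS}, and verifies it by means of moments of all orders for truncated sums, a second quasi-independent percolation, and a bound on the branching-ruin number of its cluster.

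Here we work with the walk itself. A harmonic function $f$, evaluated along the walk and corrected by one factor for each cookie eaten, gives a martingale $N_n(f)$, and $N_n(fg)=N_n(f)N_n(g)$. The product of two harmonic functions is their arithmetic mean times their harmonic mean. The arithmetic mean is again a harmonic function. For the functions attached to two rays, the harmonic mean at most doubles after the rays separate. This gives the only correlation estimate that we need, Lemma \ref{lemtwo}. For random conductances, it then suffices to compute one fractional moment and one Laplace transform.

Several ingredients come from earlier work. The weights $\Psi$ and the quantity $RT$ below are those of \cite{CKS,CHK}. Choosing a measure on rays by max-flow min-cut, and using it to weight a second moment, is Lyons' method \cite{L89,L90,L92}. The factor $2$ in Lemma \ref{lemtwo} is the counterpart of the halving of conductances in the proof of quasi-independence in \cite[Section 8]{CHK}, which adapts \cite[Lemma 12]{CKS}. Martingales with additive corrections are standard for self-interacting walks \cite{Dav,Z05}, and potentials of flows are used for adaptive walks on trees in \cite[Section 5]{ABGK}. Our multiplicative correction is the density of a Doob transform, applied only to the steps that use no cookie. Finally, discarding the rays along which random resistances are too large is in the spirit of Pemantle and Peres \cite{PP}.

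\section{The models}

\subsection{Notation}

The root of $\T$ is $\rt$. A vertex $v$ has generation $|v|$ and, if $v\ne\rt$, parent $v^-$. We identify $v\neq\rt$ with the edge $\{v^-,v\}$. We write $u\le v$ if $u$ lies on the path from $\rt$ to $v$, and $u<v$ if also $u\ne v$.

A \emph{ray} is an infinite self-avoiding path $\xi=(\xi_0,\xi_1,\dots)$ with $\xi_0=\rt$, which we also regard as a set of vertices. The set of rays is $\partial\T$, and $[v]$ is the set of rays through $v$. The sets $[v]$ generate the $\sigma$-field on $\partial\T$. The last vertex $u\le v$ that lies on $\xi$ is denoted by $v\wedge\xi$.

\subsection{The branching number and the branching-ruin number}

A \emph{cutset} is a minimal set of non-root vertices that meets every ray. In particular, each of its vertices lies on a ray. Let $\Pi$ be the set of cutsets. With $\sup\emptyset=0$, put
\begin{equation}\label{defbr}
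\begin{split}
br(\T)&=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{v\in\pi}\gamma^{-|v|}>0\Big\},\\
br_r(\T)&=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{v\in\pi}|v|^{-\gamma}>0\Big\}.
\end{split}
\end{equation}

\subsection{Formal definition of the models}

One definition covers both models. Give each $v\ne\rt$ a resistance $r_v\in(0,\infty)$, carried by the edge $\{v^-,v\}$, and an integer number $M_v\ge0$ of cookies. The walk $\X=(X_n)$ starts at $\rt$. On each of its first $M_v$ visits to $v\ne\rt$ it makes a \emph{forced} step to $v^-$. All other steps are \emph{free}: the walk crosses an adjacent edge, chosen with probability proportional to the inverse of its resistance.

We say that $v$ is \emph{reached} at the $(M_v+1)$-th visit to $v$. Let $\sigma$ be the first time that a child of $\rt$ is reached. It is finite, because the first generation holds finitely many cookies. The walk is \emph{recurrent} if it almost surely visits $\rt$ after time $\sigma$, and \emph{transient} otherwise. This is the definition of \cite{CHK}, where a bounce off a cookie of the first generation does not count as a return. Without cookies, $\sigma=1$ and it is the usual definition.

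The walk on random conductances is the case $M_v=0$, $r_v=1/C_{\{v^-,v\}}$. The \emph{digging walk with bias $\lambda>0$} is the case $r_v=\lambda^{|v|-1}$.

\section{Main results}

For a vertex $v$, define
\begin{equation}\label{defPsi}
S(v)=\sum_{\rt<u\le v}r_u,\qquad
\Psi(v)=\prod_{u\le v,\ |u|\ge2}\left(\frac{S(u^-)}{S(u)}\right)^{M_u+1},
\end{equation}
and let
\[
RT=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{v\in\pi}\Psi(v)^\gamma>0\Big\}.
\]
For the digging walk with bias $\lambda$ we have $S(v)=1+\lambda+\dots+\lambda^{|v|-1}$, so $RT$ is the quantity $RT(\T,\psi_{M,\lambda})$ of \cite{CHK}.

\subsection{Main results about the digging walk}

Theorem \ref{thdig} is the first item of the next statement.

\begin{theorem}[{\cite[Theorem 5]{CHK}}]\label{thbias}
Let $\X$ be the digging walk with bias $\lambda$ and with $M_v=M$ for all $v\ne\rt$.
\begin{enumerate}
\item For $\lambda=1$, it is recurrent if $br_r(\T)<M+1$ and transient if $br_r(\T)>M+1$.
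\item For $\lambda>1$, it is recurrent if $br(\T)<\lambda^{M+1}$ and transient if $br(\T)>\lambda^{M+1}$.
\item For $\lambda<1$, it is transient.
\end{enumerate}
\end{theorem}

The following theorem allows arbitrary resistances and cookies. For $r_v=\lambda^{|v|-1}$ it is \cite[Theorem 7]{CHK}.

\begin{theorem}\label{thinhom}
If $RT<1$, then $\X$ is recurrent. If $RT>1$ and $\sup_vM_v<\infty$, then $\X$ is transient.
\end{theorem}

\subsection{A criterion for both models}

For two rays $\xi,\eta$ and a probability measure $\mu$ on $\partial\T$, put
\[
K(\xi,\eta)=\sup_{v\in\xi\cap\eta}\frac1{\Psi(v)}\in[1,\infty],\qquad
U_\mu(\xi)=\int K(\xi,\eta)\,\mu(d\eta).
\]

\begin{proposition}\label{crit}
Let the resistances be arbitrary.
\begin{enumerate}
\item If $\inf_{\pi\in\Pi}\sum_{v\in\pi}\Psi(v)=0$, then $\X$ is recurrent.
\item If $\sup_vM_v<\infty$ and some probability measure $\mu$ on $\partial\T$ satisfies $U_\mu<\infty$ $\mu$-almost everywhere, then $\X$ is transient.
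\end{enumerate}
\end{proposition}

Without cookies this is classical, see \cite{L90,L92}. We deduce the theorems from it in Sections \ref{secRC} and \ref{secdig}, and we prove it in Sections \ref{secmart} and \ref{seccrit}.

\section{A preliminary result}

The measures $\mu$ are supplied by the max-flow min-cut theorem for trees \cite[Chapter 3]{LP}. We include its short proof.

\begin{lemma}\label{frost}
Let $a(v)\ge0$ for $v\ne\rt$, and suppose that $c=\inf_{\pi\in\Pi}\sum_{v\in\pi}a(v)$ is positive. Then there is a probability measure $\mu$ on $\partial\T$ with $\mu[v]\le a(v)/c$ for all $v\ne\rt$.
\end{lemma}

\begin{proof}
Let $F(v)$ be the infimum of $\sum_{u\in A}a(u)$ over the sets $A$ of non-root vertices that meet every ray through $v$. Then $F(\rt)=c$, $F(v)\le a(v)$ for $v\neq\rt$, and $F(v)\le\sum_{u:u^-=v}F(u)$. Put mass $c$ on the root. By the last inequality we can recursively share the mass of each vertex among its children so that every vertex $u$ receives at most $F(u)$. Divided by $c$, these masses are the values $\mu[u]$ of a probability measure on $\partial\T$.
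\end{proof}

\section{Proof of Theorem \ref{thRC}}\label{secRC}

Let $r$ have the common law of the resistances, so that $\bP(r\ge t)=L(t)t^{-m}$ by \eqref{tail}. There are no cookies, so the product in \eqref{defPsi} telescopes:
\begin{equation}\label{PsiRC}
\Psi(v)=r_o/S(v),\qquad\text{where } o\le v \text{ and } |o|=1.
\end{equation}

\subsection{Transience}

Suppose that $br_r(\T)>\max(1,1/m)$. Choose $\gamma$ and $s$ with
\[
\max(1,1/m)<1/s<\gamma<br_r(\T).
\]
Lemma \ref{frost} gives a deterministic probability measure $\mu$ and a constant $C$ with $\mu[v]\le C|v|^{-\gamma}$. By \eqref{PsiRC},
\[
U_\mu(\xi)=1+\frac1{r_{\xi_1}}\sum_{n\ge2}r_{\xi_n}\,\mu[\xi_n]
\le1+\frac C{r_{\xi_1}}\sum_{n\ge2}r_{\xi_n}n^{-\gamma}.
\]
Since $s<1$, the function $x\mapsto x^s$ is subadditive. Since also $s<m$ and $s\gamma>1$, every ray $\xi$ satisfies
\[
\bE\Big[\Big(\sum_{n\ge2}r_{\xi_n}n^{-\gamma}\Big)^s\Big]\le\bE[r^s]\sum_{n\ge2}n^{-s\gamma}<\infty .
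\]
By Fubini's theorem, in almost every environment $U_\mu$ is finite $\mu$-almost everywhere. Proposition \ref{crit}(2) gives transience.

\subsection{Recurrence}

Suppose that $br_r(\T)<\gamma<\max(1,1/m)$. Put $s=1/\gamma$, so that $s>m$ or $s>1$. Let $\varphi(t)=\bE[e^{-tr}]$. There is $c>0$ such that
\[
1-\varphi(t)\ge ct^s\qquad\text{for }0<t\le1.
\]
Indeed, if $s>m$ this follows from $1-\varphi(t)\ge(1-e^{-1})\bP(r\ge1/t)$. If $s>1$ it follows from $1-\varphi(t)\ge t(1-\varphi(1))$, which holds by concavity.

For $x>0$ we have $1/(1+x)\le(1-e^{-x})/x=\int_0^1e^{-tx}\,dt$. Hence
\[
\bE\Big[\frac1{1+S(v)}\Big]\le\int_0^1\varphi(t)^{|v|}\,dt\le\int_0^\infty e^{-c|v|t^s}\,dt=C|v|^{-\gamma}
\]
for a finite constant $C$. As $\gamma>br_r(\T)$, there are cutsets $\pi_k$ such that $\sum_k\sum_{v\in\pi_k}|v|^{-\gamma}<\infty$. Therefore $\sum_{v\in\pi_k}1/(1+S(v))\to0$ almost surely. By \eqref{PsiRC}, we have $\Psi(v)\le(1+r_o)/(1+S(v))$, and there are only finitely many $o$. So $\sum_{v\in\pi_k}\Psi(v)\to0$ almost surely, and Proposition \ref{crit}(1) gives recurrence. \qed

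\section{Proof of Theorems \ref{thbias} and \ref{thinhom}}\label{secdig}

\begin{proof}[Proof of Theorem \ref{thinhom}]
If $RT<1$, Proposition \ref{crit}(1) applies directly. If $RT>1$, Lemma \ref{frost} gives $\gamma>1$, a constant $C$ and a probability measure $\mu$ with $\mu[v]\le C\Psi(v)^\gamma$. Fix a ray $\xi$ and $t\ge1$. The set $\{\eta:K(\xi,\eta)>t\}$ is either empty or equal to $[v]$, where $v$ is the first vertex of $\xi$ with $\Psi(v)<1/t$. Its measure is therefore at most $Ct^{-\gamma}$, and
\[
U_\mu(\xi)\le1+C\int_1^\infty t^{-\gamma}\,dt<\infty .
\]
Now apply Proposition \ref{crit}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbias}]
Here $\Psi(v)=(1+\lambda+\dots+\lambda^{|v|-1})^{-(M+1)}$. If $\lambda=1$, this equals $|v|^{-(M+1)}$, so $RT=br_r(\T)/(M+1)$. If $\lambda>1$, it lies between two positive multiples of $\lambda^{-(M+1)|v|}$, so $RT=\log br(\T)/\log\lambda^{M+1}$. If $\lambda<1$, it is bounded away from $0$, so $RT=\infty$. In each case Theorem \ref{thinhom} concludes.
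\end{proof}

\section{The martingales}\label{secmart}

Let $o$ be a child of $\rt$. Let $P_o$, with expectation $E_o$, be the law of the walk that starts at $o$, with no cookie at $o$ and $M_v$ cookies at each $v>o$, and is stopped at the time $\tau$ at which it hits $\rt$. Under $P_o$ we regard $o$ as reached at time $0$.

For the original walk, the event $\{X_\sigma=o\}$ has positive probability. Given this event, the walk from time $\sigma$ until its next visit to $\rt$ has law $P_o$. Thus
\begin{equation}\label{reduce}
\X\text{ is transient}\iff P_o(\tau=\infty)>0\text{ for some child $o$ of $\rt$}.
\end{equation}
Multiplying all resistances by a constant changes neither the walk nor $\Psi$. When working under $P_o$ we therefore assume that $r_o=1$. Then
\begin{equation}\label{invPsi}
\frac1{\Psi(v)}=S(v)\prod_{o<u\le v}\left(\frac{S(u)}{S(u^-)}\right)^{M_u}\qquad\text{for }v\ge o.
\end{equation}

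All functions below are defined on $\{\rt\}\cup\{v:v\ge o\}$, vanish at $\rt$ and are positive elsewhere. Let $k_n(v)\le M_v$ be the number of forced steps from $v$ among the first $n$ steps. Define
\begin{equation}\label{defN}
N_n(f)=f(X_n)\prod_{v>o}\left(\frac{f(v)}{f(v^-)}\right)^{k_n(v)}.
\end{equation}
This random variable takes finitely many values and vanishes on $\{\tau\le n\}$. It is multiplicative in $f$:
\begin{equation}\label{mult}
N_n(fg)=N_n(f)N_n(g).
\end{equation}
Call $f$ \emph{harmonic} if
\[
\frac{f(v)-f(v^-)}{r_v}=\sum_{u:u^-=v}\frac{f(u)-f(v)}{r_u}\qquad\text{for all }v\ge o.
\]

\begin{lemma}\label{lemmart}
If $f$ is harmonic, then $(N_n(f))_{n\ge0}$ is a nonnegative $P_o$-martingale with initial value $f(o)$.
\end{lemma}

\begin{proof}
The past determines whether the next step is forced or free. A forced step from $v$ multiplies $f(X_n)$ by $f(v^-)/f(v)$ and the product in \eqref{defN} by $f(v)/f(v^-)$, so $N_n(f)$ does not change. A free step leaves the product unchanged and, by harmonicity, changes $f(X_n)$ by an amount of conditional mean zero.
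\end{proof}

To a ray $\xi\in[o]$ we attach the function
\[
h_\xi(v)=S(v\wedge\xi).
\]
It is harmonic, because $(h_\xi(v)-h_\xi(v^-))/r_v$ equals $1$ for $v\in\xi$ and $0$ for $v\notin\xi$. Also $h_\xi(o)=1$, and only the vertices of $\xi$ contribute to the product in $N_n(h_\xi)$.

\section{Proof of Proposition \ref{crit}}\label{seccrit}

\subsection{Recurrence: proof of the first item}

Fix a child $o$ of $\rt$, and let $v\ge o$ lie on a ray $\xi$. When $v$ is reached, all cookies on the path from $o$ to $v$ have been eaten, and none beyond $v$. By \eqref{invPsi}, $N_n(h_\xi)=1/\Psi(v)$ at that time. The maximal inequality for nonnegative martingales gives
\[
P_o(v\text{ is reached})\le\Psi(v).
\]

Almost surely, if a vertex $v\ge o$ is visited infinitely often then so is its parent. On $\{\tau=\infty\}$ every vertex is therefore visited finitely often. The visited vertices then form an infinite locally finite tree, which contains an infinite path from $o$. Each vertex of this path has been reached, since the walk has stepped from it to a child. The path meets every cutset $\pi$, so
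\[
P_o(\tau=\infty)\le\sum_{v\in\pi}\Psi(v).
\]
Take the infimum over $\pi$ and use \eqref{reduce}. \qed

\subsection{Transience: proof of the second item}

Let $M=\sup_vM_v<\infty$. The following inequality holds for every trajectory.

\begin{lemma}\label{lemtwo}
For every child $o$ of $\rt$, all $\xi,\eta\in[o]$ and all $n\ge0$,
\[
N_n(h_\xi)\,N_n(h_\eta)\le2^{2M+1}K(\xi,\eta)\,N_n\Big(\frac{h_\xi+h_\eta}2\Big).
\]
\end{lemma}

\begin{proof}
Let $q=2h_\xi h_\eta/(h_\xi+h_\eta)$, with $q(\rt)=0$. By \eqref{mult}, it suffices to show that $N_n(q)\le2^{2M+1}K(\xi,\eta)$.

If $\xi=\eta$, then $q=h_\xi$. Take $v\in\xi$ not visited by time $n$. Then \eqref{invPsi} gives $N_n(q)\le1/\Psi(v)\le K(\xi,\xi)$.

Otherwise, let $w\ge o$ be the last common vertex of the two rays. For $v\ge o$,
\[
q(v)=
\begin{cases}
S(v)&\text{if }v\le w,\\[1mm]
\dfrac{2S(v)S(w)}{S(v)+S(w)}&\text{if }v>w\text{ and }v\in\xi\cup\eta,\\[3mm]
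q(v^-)&\text{if }v\notin\xi\cup\eta.
\end{cases}
\]
In particular $q(X_n)\le2S(w)$. The ratios $q(v)/q(v^-)$, $v>o$, are at least $1$, and they equal $1$ off the two rays. Along either ray beyond $w$ their product telescopes to at most $2S(w)/q(w)=2$. Since $k_n(v)\le M_v\le M$, we get
\[
N_n(q)\le2S(w)\cdot\prod_{o<v\le w}\left(\frac{S(v)}{S(v^-)}\right)^{M_v}\cdot2^M\cdot2^M
=\frac{2^{2M+1}}{\Psi(w)}
\]
by \eqref{invPsi}. Finally, $1/\Psi(w)=K(\xi,\eta)$.
\end{proof}

Now let $\mu$ be as in Proposition \ref{crit}(2). Choose a child $o$ of $\rt$ and $B<\infty$ such that $A=\{\xi\in[o]:U_\mu(\xi)\le B\}$ has positive measure, and put
\[
Z_n=\int_AN_n(h_\xi)\,\mu(d\xi).
\]
The functions $h_\xi$ and $(h_\xi+h_\eta)/2$ are harmonic and equal to $1$ at $o$. By Lemma \ref{lemmart}, their martingales have mean $1$. Hence $E_o[Z_n]=\mu(A)$ and, by Lemma \ref{lemtwo},
\[
E_o[Z_n^2]\le2^{2M+1}\int_A\int_AK(\xi,\eta)\,\mu(d\eta)\,\mu(d\xi)\le2^{2M+1}B\,\mu(A).
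\]
Since $Z_n=0$ on $\{\tau\le n\}$, the Cauchy--Schwarz inequality yields
\[
P_o(\tau>n)\ge\frac{E_o[Z_n]^2}{E_o[Z_n^2]}\ge\frac{\mu(A)}{2^{2M+1}B}
\]
for every $n$. Thus $P_o(\tau=\infty)>0$, and $\X$ is transient by \eqref{reduce}. \qed

\end{document}
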